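# Nonlinear stability of an expanding D3-brane and the critical fall-off of mirage perturbations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the full nonlinear Dirac–Born–Infeld dynamics of an expanding BPS probe D3-brane in AdS$_5$-Schwarzschild$\times$S$^5$, with all six transverse scalars and the worldvolume gauge field perturbed. At zero energy, linear theory gives superhorizon modes growing like $a^4$, where $a$ is the scale factor. We prove that an initial perturbation of size $\varepsilon$ falling off like $|x|^{-\alpha}$, $0\le\alpha<3/2$, displaces the brane by at most a constant times $\varepsilon a^{4-3\alpha}$ for as long as this is small, and that the exponent is sharp. The zero-energy brane is nonlinearly stable exactly when $\alpha\ge 4/3$. For $\alpha<4/3$, arbitrarily small perturbations send part of it into the black hole. Expanding branes of positive energy are nonlinearly stable with no fall-off assumption.

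## 1 Introduction

In mirage cosmology the universe is a probe D3-brane, and its motion through a fixed supergravity background induces a Friedmann–Robertson–Walker (FRW) metric on it [1, 2]. Such a model is of use only if the homogeneous motion survives perturbation. Boehm and Steer [3] examined this in AdS$_5$-Schwarzschild with the covariant formalism of [4, 5]. They linearized in the radial displacement $\phi$ and solved the mode equation in its sub- and superhorizon limits. On the expanding BPS brane of energy $E=0$ they found superhorizon modes $\phi_k\propto a^4$, which they read as an instability. They proposed higher codimension and the gauge field as extensions. Linear perturbations of a bouncing mirage universe were later studied in [6].

Here we treat the complete bosonic action
$$
S_{D3}=-\int d^4x\,\sqrt{-\det(\gamma_{ab}+F_{ab})}+\int C_4 \tag{1.1}
$$
in ten dimensions, without linearizing. The tension and the AdS radius are set to one, $2\pi\alpha'$ is absorbed in $F_{ab}$, and $\gamma_{ab}$ is the induced metric. As in [3], back-reaction on the bulk is neglected.

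Does the growth of long modes destroy the FRW universe? For $E=0$ the answer depends on how fast the perturbation falls off in space. The reason is simple. At bulk time $t\sim a^3$, a point has received signals from distances up to $t$, where data decaying like $|x|^{-\alpha}$ have size $a^{-3\alpha}$. Amplification by $a^4$ suggests a displacement $a^{4-3\alpha}$. We prove that this law holds nonlinearly and is sharp, including at the critical value $\alpha=4/3$. In particular, small localized perturbations decay. We also prove stability for $E>0$. Together the two cases cover every homogeneous BPS brane with $F_{ab}=0$ that escapes to infinity.

The closest nonlinear results that we know concern other backgrounds. Static planar membranes are stable in Minkowski space [7, 8], also in higher codimension [9] and in nearly flat spacetimes [10], and so is the Born–Infeld vacuum [11]. Wong [12] proved stability, up to local translations, of de Sitter-like charged membranes in flat space. Critical fall-off rates are familiar for semilinear wave equations [13]. These works do not cover the present problem, in which the background moves, expands without accelerating, and has a tachyonic mass $\propto -t^{-2}$. Our tools are standard: symmetrization by a convex energy (see [14] for Born–Infeld theory), energy estimates, dyadic frequency decomposition and Kirchhoff's formula.

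Section 2 describes the homogeneous motion. In section 3 we derive the exact perturbation equations and an energy inequality. The results are stated precisely and proved in section 4. Section 5 translates them to the geometry on the brane, and section 6 concludes.

## 2 Unperturbed dynamics of the D3-brane

### 2.1 Background metric and brane action

The bulk metric is $-f\,dt^2+g\,d\vec x^{\,2}+dr^2/f+d\Omega_5^2$, with $g=r^2$ and $f=r^2-r_H^4/r^2$. Put
$$
b=\tfrac14 r_H^4,\qquad r^2=\rho^2+b\rho^{-2},\qquad w=\rho^{-4},\qquad z=bw .
$$
Then $dr^2/f=d\rho^2/\rho^2$. Combining $\rho$ and the angles into $X\in\mathbb R^6$, with $|X|=\rho$, gives
$$
ds^2=-f\,dt^2+g\,d\vec x^{\,2}+\rho^{-2}dX\cdot dX,\qquad f=\rho^2\frac{(1-z)^2}{1+z},\qquad g=\rho^2(1+z). \tag{2.1}
$$
The exterior of the black hole is $z<1$.

In static gauge the brane is a graph $X(t,\vec x)$. With the normalization of [3], the electric part of $C_4$ is $r^4-r_H^4/2=w^{-1}(1+z^2)$. The Lagrangian is therefore
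$$
\mathcal L=\frac1w\Big[1+z^2-\sqrt{-\det\big(\hat g_{ab}+w\,\partial_aX\cdot\partial_bX+w^{1/2}F_{ab}\big)}\Big], \tag{2.2}
$$
where $\hat g=\rho^{-2}\,\mathrm{diag}(-f,g,g,g)$. The five-form flux through S$^5$ adds to the equation for $X$ the force
$$
\mathcal F_A=\pm4\rho^{-6}\epsilon_{ABCDEF}\,X^B\,\partial_tX^C\,\partial_1X^D\,\partial_2X^E\,\partial_3X^F , \tag{2.3}
$$
whose sign plays no role. Restricting $X$ to a fixed ray and setting $F_{ab}=0$ gives the five-dimensional model of [3].

### 2.2 Brane dynamics

Let $X=X(t)$, $F_{ab}=0$ and $V=\partial_tX$. The induced metric is $-n^2dt^2+a^2d\vec x^{\,2}$, with $a=r$ and $n^2=f-|V|^2/\rho^2$. The momentum is $\Pi=g^{3/2}V/(n\rho^2)$. The angular momentum $X\wedge\Pi$ is conserved, and so is the energy
$$
E=fg^{3/2}/n-w^{-1}(1+z^2).
$$
Solving for the velocity and for the speed of light on the brane, $c=n/a$, we get
$$
|V|^2=\frac{(1-z)^2}{1+z}\,\frac{(E+2b^2w)(2+Ew)}{(1+z^2+Ew)^2},\qquad c=\frac{(1-z)^2}{1+z^2+Ew}. \tag{2.4}
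$$
Note that $c\le\sqrt{f/g}\le1$.

We denote by a bar a solution which *escapes*, meaning $\bar\rho\to\infty$ as $t\to\infty$. By (2.4) there are two kinds.

- **$E>0$.** The angular momentum and $r_H\ge0$ are arbitrary. At late times $\bar\rho\asymp t$ and $\bar\Pi$ is bounded.
- **$E=0$ and $r_H>0$.** Here $|X||\Pi|\to0$, so the angular momentum vanishes and $\bar X=\bar\rho\,\nu$ for a fixed unit vector $\nu$. Since $d\bar\rho/dt=2b\bar\rho^{-2}(1+O(\bar\rho^{-4}))$, a choice of the origin of time gives
$$
\bar\rho^{\,3}=6bt\,\big(1+O(t^{-4/3})\big),\qquad |\bar\Pi|\lesssim t^{-2/3}. \tag{2.5}
$$

Data are given at any time $t_i$ at which the brane is outside the horizon. By the scaling symmetry of (2.1) we take $a(t_i)=1$. Constants implied by $\lesssim$ and $\asymp$ may depend on the background and on $\alpha$.

## 3 Perturbed equations of motion

### 3.1 Hamiltonian form

Let $P_j=\partial_jX$, let $\mathcal E$ and $B$ be the electric and magnetic fields, and set $\Pi=\mathcal L_V$ and $D=\mathcal L_{\mathcal E}$. Subscripts on $\mathcal L$, $\mathcal H$ and $h$ denote partial derivatives. With $U=(\Pi,P,D,B)$ and $\mathcal H(X,U)=\Pi\cdot V+D\cdot\mathcal E-\mathcal L$, the field equations are
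$$
\begin{aligned}
&\partial_tX=\mathcal H_\Pi,\qquad \partial_t\Pi=\partial_j\mathcal H_{P_j}-\mathcal H_X+\mathcal F,\qquad \partial_tP_j=\partial_j\mathcal H_\Pi,\\
&\partial_tD=\operatorname{curl}\mathcal H_B,\qquad \partial_tB=-\operatorname{curl}\mathcal H_D .
\end{aligned} \tag{3.1}
$$
The equations for $U$ have the form $\partial_tU=J^j\partial_j\mathcal H_U+Z_0$. The $J^j$ are constant symmetric matrices with $\|\xi_jJ^j\|=|\xi|$, and $Z_0=(-\mathcal H_X+\mathcal F,0,0,0)$. Hence
$$
\partial_tX=\mathcal H_\Pi,\qquad \partial_tU=J^jS\,\partial_jU+Z,\qquad S=\mathcal H_{UU},\quad Z=Z_0+J^j\mathcal H_{UX}P_j . \tag{3.2}
$$
This system preserves $P=\nabla X$, because $P_j-\partial_jX$ obeys a homogeneous linear ODE. It then also preserves $\operatorname{div}D=\operatorname{div}B=0$.

At a homogeneous state the mixed second derivatives of $\mathcal L$ in $(V,P,\mathcal E,B)$ vanish by parity, and expansion of the determinant gives
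$$
\mathcal L_{VV}=\frac{g^{3/2}}{n\rho^2}\Big(1+\frac{VV^T}{n^2\rho^2}\Big),\quad \mathcal L_{P_iP_j}=-c^2\delta_{ij}\mathcal L_{VV},\quad \mathcal L_{\mathcal{EE}}=c^{-1},\quad \mathcal L_{BB}=-c .
$$
So near such a state $\mathcal H$ is well defined and $S>0$, and (3.2) is symmetric hyperbolic with symmetrizer $\mathrm{diag}(1,S)$. At the state itself the characteristic speeds are $0$ and $\pm c$.

We use the standard theory of such systems [15, 16]. Smooth data differing from a homogeneous solution by a function in $H^m$, or in uniformly local $H^m$, with $m\ge3$, have a unique local smooth solution. It continues while this norm stays bounded and its values stay in a compact subset of the region $S>0$. Its restriction to a ball shrinking faster than the characteristic speeds depends only on the data in the initial ball.

### 3.2 The equations at large radius

By (2.2), $\mathcal H=w^{-1}\hat{\mathcal H}(z,w^{1/2}U)$, where $\hat{\mathcal H}$ is analytic near the origin and even in its second argument, with
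$$
\hat{\mathcal H}(z,\hat U)=-2z^2+\tfrac12|\hat U|^2+O\big(|z||\hat U|^2+|\hat U|^4\big).
$$
Thus $h=\mathcal H-\frac12|U|^2$ is analytic in $(w,U)$. If $\Lambda\ge1$ and $|w|\Lambda^2$ is small, then $|h|\lesssim|w|\Lambda^4$ for complex $|U|\le2\Lambda$. Cauchy's estimates, with (2.3), give for large $\rho$ and $|U|\le\Lambda\lesssim\rho$
$$
|\partial_X^i\partial_U^jh|\lesssim\rho^{-4-i}\Lambda^{4-j},\qquad |\partial_X^i\partial_U^jZ|+|\partial_X^i\partial_U^jZ_0|\lesssim\rho^{-5-i}\Lambda^{4-j}. \tag{3.3}
$$
In particular $S$ is close to the identity there, and all speeds are less than 2. Moreover,
$$
h=-2b^2w+O(|U|^2),\qquad Z=(-8b^2X/\rho^6,0,0,0)+O(|U|^2), \tag{3.4}
$$
where the remainders obey (3.3) and vanish to second order at $U=0$.

Write
$$
u=X-\bar X,\qquad W=U-\bar U=(\pi,P,D,B),\qquad Y=(u,W),
$$
and $\delta G=G(X,U)-G(\bar X,\bar U)$ for any function $G$. The exact perturbation equations are
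$$
\partial_tu=\pi+\delta h_\Pi,\qquad \partial_tW=J^jS\,\partial_jW+\delta Z. \tag{3.5}
$$

### 3.3 An energy inequality

Suppose that $\bar\rho$ is large and that
$$
|u|\le\bar\rho/2,\qquad |U|+|\nabla U|\le\Lambda,\qquad 1\le\Lambda\lesssim\bar\rho . \tag{3.6}
$$
In this subsection norms are taken over $\mathbb R^3$, or over a ball of radius at least 1 which shrinks at speed 2. On these domains Moser's inequality holds with uniform constants:
$$
\|\partial^{I_1}\theta\cdots\partial^{I_l}\theta\|_2\lesssim\|\theta\|_\infty^{l-1}\|\theta\|_{H^{m-1}}\qquad\text{if }\ \textstyle\sum|I_i|\le m-1 .
$$

Let $G$ satisfy $|\partial_X^i\partial_U^jG|\lesssim A\bar\rho^{-i}\Lambda^{-j}$, and put $\theta=\nabla W/\Lambda$. By the chain rule, each term of $\partial^IG$ with $|I|\ge1$ is bounded by $A$ times a product of factors $P/\bar\rho$ and derivatives of $\theta$ of total order at most $|I|-1$. Here we used that $\nabla P$ is part of $\nabla W$ and that $\Lambda\lesssim\bar\rho$. Both $P/\bar\rho$ and $\theta$ are bounded, so
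$$
\|\nabla G\|_{H^{m-1}}\lesssim A\big(\bar\rho^{-1}\|P\|_2+\Lambda^{-1}\|\nabla W\|_{H^{m-1}}\big). \tag{3.7}
$$
By (3.3) we may take $A=\bar\rho^{-4}\Lambda^3$ for $h_U$, $A=\bar\rho^{-5}\Lambda^4$ for $Z$ and $Z_0$, and $A=\bar\rho^{-4}\Lambda^2$ for $S-1$.

Every term of the commutator $[\partial^I,S]\partial_jW$ contains $\nabla W$ or one of its derivatives. For $|I|\le m$ the same argument therefore bounds its $L^2$ norm by $\bar\rho^{-4}\Lambda^2\|\nabla W\|_{H^{m-1}}$. Also $|\partial_tS|+|\nabla S|\lesssim\bar\rho^{-4}\Lambda^2$, by (3.2) and (3.3).

Now apply $\partial^I$ to the equation for $W$, multiply by $S\partial^IW$ and integrate. The boundary flux is nonpositive. For
$$
N_m^2=\sum_{1\le|I|\le m}\int\partial^IW\cdot S\,\partial^IW\asymp\|\nabla W\|^2_{H^{m-1}}
$$
we obtain
$$
\frac{dN_m}{dt}\lesssim\bar\rho^{-4}\Lambda^2N_m+\bar\rho^{-6}\Lambda^4\|P\|_2 . \tag{3.8}
$$

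## 4 Evolution of perturbations

Initial data are smooth and satisfy $P=\nabla u$ and $\operatorname{div}D=\operatorname{div}B=0$. We measure their fall-off, and the resulting relative displacement of the brane, by
$$
\|Y\|_\alpha=\max_{|I|\le5}\,\sup_x\,(1+|x|)^{\alpha+|I|}|\partial^IY|,\qquad d(t)=\sup_x\frac{|u(t,x)|}{\bar\rho(t)} .
$$
We prove three statements.

**(A) Upper bound for $E=0$.** *Let $0\le\alpha<3/2$. There are $\varepsilon_0,C>0$ such that, if $\|Y(t_i)\|_\alpha\le\varepsilon\le\varepsilon_0$, the solution exists, is smooth and satisfies*
$$
d(t)\le C\varepsilon\,a(t)^{4-3\alpha} \tag{4.1}
$$
*for as long as $\varepsilon a^{4-3\alpha}\le\varepsilon_0$. For $\alpha\ge4/3$ it is therefore global, and for $\alpha>4/3$ we have $d(t)\to0$.*

**(B) Sharpness for $E=0$.** *For each $\alpha$ in (A), the exponent in (4.1) cannot be lowered. If $\alpha<4/3$, there are compactly supported data of arbitrarily small norm $\varepsilon$ for which an open part of the brane stops expanding at $a\asymp\varepsilon^{-1/(4-3\alpha)}$ and reaches the horizon in finite proper time.*

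**(C) Stability for $E>0$.** *There are $\varepsilon_0,C>0$ such that, if $\|Y(t_i)\|_{C^5(\mathbb R^3)}\le\varepsilon\le\varepsilon_0$, the solution is global and smooth, and $d(t)\le C\varepsilon$.*

### 4.1 Zero energy: proof of (A)

We begin with $4/3\le\alpha<3/2$ and put $\sigma=3/2-\alpha\in(0,1/6]$. Until the last step the data are compactly supported, and no constant depends on the support. The divergence constraints are not used.

Let $k$ run over $1,\frac12,\frac14,\dots$, and let $Y_k$ be the Fourier projection of $Y$ to $k/2<|\xi|\le k$. Define
$$
\|Y\|_*=\sup_kk^\sigma\|Y_k\|_2+\|\nabla Y\|_{H^2}.
$$
Split $Y$ smoothly at $|x|\sim1/k$. The inner part has $L^2$ norm $\lesssim k^{-\sigma}\|Y\|_\alpha$, and the gradient of the outer part has $L^2$ norm $\lesssim k^{1-\sigma}\|Y\|_\alpha$. Hence $\|Y\|_*\lesssim\|Y\|_\alpha$.

**Step 1: finite times.** Fix a large $t_0$. On $[t_i,t_0]$, and while $Y$ is small, the argument of section 3.3 with $\bar\rho,\Lambda\asymp1$ bounds $\|\nabla Y\|_{H^2}$ by a multiple of its initial value. This norm controls $\|Y\|_{C^1}$.

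Furthermore $\partial_tY=K_0(t)Y+O(|Y|^2+|\nabla Y|)$ for a matrix $K_0$ independent of $x$, and $\|Y\|_4\lesssim\|Y\|_*$ by Bernstein's inequality. Gronwall's inequality, applied to each $Y_k$, shows that for small $\varepsilon$ the solution reaches $t_0$ with $\|Y(t_0)\|_*\le C(t_0)\varepsilon$.

In steps 2–4 the constants are independent of $t_0$.

**Step 2: the linear evolution.** Let $v=u/t$ and $\Theta=(v,W)$. We expand (3.5) using (2.5) and (3.4). The derivative of $-8b^2X/\rho^6$ at $\bar X$ is $t^{-2}\Gamma+O(t^{-10/3})$, where
$$
\Gamma=\tfrac29(6\nu\nu^T-1).
$$
Its eigenvalues are $10/9$ in the radial direction and $-2/9$ in the angular ones. The radial value agrees with the conformal-time mass found in [3].

The other linear terms in $\delta Z$ are $O(t^{-10/3})u+O(t^{-7/3})W$. Those in $\delta h_\Pi$ are $O(t^{-7/3})u+O(t^{-4/3})W$. Therefore
$$
\partial_t\Theta=\mathcal A\Theta+t^{-7/3}K(t)\Theta+\mathcal N. \tag{4.2}
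$$
Here $K$ is a bounded matrix independent of $x$, and $\partial_t\Theta=\mathcal A\Theta$ is the system
$$
\partial_tv=\frac{\pi-v}{t},\quad \partial_t\pi=\operatorname{div}P+\frac{\Gamma v}{t},\quad \partial_tP=\nabla\pi,\quad \partial_tD=\operatorname{curl}B,\quad \partial_tB=-\operatorname{curl}D. \tag{4.3}
$$
The term $\mathcal N$ consists of $J^j(S-1)\partial_jW$ and the quadratic Taylor remainders of $Z$ and $t^{-1}h_\Pi$.

We claim that at frequency $|\xi|\asymp k$ the propagator of (4.3) from time $s\ge1$ to time $t\ge s$ has norm
$$
\lesssim\mu_k(t)/\mu_k(s),\qquad \mu_k(t)=\min(t,1/k)^{2/3}. \tag{4.4}
$$
The constraint $P=\nabla u$ is not assumed in this claim.

*Superhorizon times, $t\le1/|\xi|$.* The system reads $\partial_t\hat\Theta=(\mathcal B/t+O(|\xi|))\hat\Theta$. The constant matrix $\mathcal B$ is diagonalizable. Its nonzero eigenvalues solve $\lambda^2+\lambda=10/9$ or $\lambda^2+\lambda=-2/9$, so they are $2/3,-5/3,-1/3,-2/3$. Gronwall's inequality gives the bound $C(t/s)^{2/3}$.

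*Subhorizon times, $s\ge1/|\xi|$.* With $\hat u=t\hat v$, the quantity $\hat P-i\xi\hat u$ is constant. If $p(t)=\max_{[s,t]}|\hat W|$, it follows that $|\hat u(t)|\le s|\hat v(s)|+2p(t)/|\xi|$. Since $i\xi_jJ^j$ is anti-Hermitian,
$$
p(t)\le|\hat W(s)|+C\int_s^t\big(s|\hat v(s)|+p(t')/|\xi|\big)\frac{dt'}{t'^2}.
$$
Because $s|\xi|\ge1$, Gronwall's inequality gives $p(t)\lesssim|\hat\Theta(s)|$, and then $|\hat v(t)|\lesssim|\hat\Theta(s)|$.

Composing the two regimes proves (4.4). The bound persists when the integrable term $t^{-7/3}K$ is included, again by Gronwall's inequality.

**Step 3: the nonlinear terms.** Define
$$
M(T)=\sup_{t_0\le t\le T}\Big[\sup_k\frac{k^\sigma\|\Theta_k(t)\|_2}{\mu_k(t)}+\|\nabla W(t)\|_{H^2}\Big],
$$
and suppose that $M=M(T)$ is small. Since $u=tv$ and $\nabla u=P$,
$$
\|u_k\|_2\lesssim Mk^{-\sigma}\min(t,1/k)^{5/3}.
$$
Frequencies above 1 contribute $O(M)$ to $\|u\|_{H^4}+\|W\|_{H^3}$.

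For the low frequencies we use Bernstein's inequality $\|G_k\|_q\lesssim k^{3/2-3/q}\|G_k\|_2$ and the geometric sum
$$
\sum_kk^\beta\min(t,1/k)^{\gamma}\lesssim t^{\gamma-\beta}\qquad(0<\beta<\gamma).
$$
Together with the Sobolev inequality, these give
$$
\begin{gathered}
\|u\|_\infty\lesssim Mt^{1/6+\sigma},\qquad \|u\|_4\lesssim Mt^{11/12+\sigma},\qquad \|\nabla u\|_2\lesssim Mt^{2/3+\sigma},\\
\|W\|_{C^1}\lesssim M,\qquad \|W\|_4\lesssim Mt^{1/12}.
\end{gathered} \tag{4.5}
$$
As $\sigma\le1/6$, condition (3.6) holds with $\Lambda\asymp1$.

Put $y=(t^{-1/3}u,W)$. By (3.3), the second derivatives of $Z$ and $t^{-1}h_\Pi$ with respect to $y$ are $O(t^{-5/3})$. Their Taylor remainders $Q$ therefore obey
$$
|Q|\lesssim t^{-5/3}|y|^2,\qquad |\nabla Q|\lesssim t^{-5/3}|y||\nabla y|.
$$
By (4.5) we have $\|y\|_\infty\lesssim M$, $\|y\|_4\lesssim Mt^{7/12+\sigma}$ and $\|\nabla y\|_2\lesssim Mt^{1/3+\sigma}$. So
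$$
\|Q\|_2\lesssim M^2t^{2\sigma-1/2}\le M^2t^{\sigma-1/3},\qquad \|\nabla Q\|_2\lesssim M^2t^{\sigma-4/3}.
$$
The remaining term satisfies $\|(S-1)\nabla W\|_{H^1}\lesssim Mt^{-4/3}\le t_0^{-\sigma}Mt^{\sigma-4/3}$. With $\kappa=M+t_0^{-\sigma}$ we conclude that
$$
\|\mathcal N_k\|_2\lesssim\kappa M\,t^{\sigma-1/3}\min\big(1,(kt)^{-1}\big). \tag{4.6}
$$
The first bound in the minimum holds because the nonlinear terms lie in $L^2$, although $Y$ need not be bounded in $L^2$ uniformly in the support. This is what avoids a logarithmic loss at $\alpha=4/3$.

**Step 4: closing the estimate.** Duhamel's formula, with (4.4) and (4.6), gives
$$
\frac{k^\sigma\|\Theta_k(t)\|_2}{\mu_k(t)}\lesssim M(t_0)+\kappa M\Big[k^\sigma\int_0^{1/k}s^{\sigma-1}ds+k^{\sigma-1/3}\int_{1/k}^\infty s^{\sigma-4/3}ds\Big].
$$
The bracket equals $\sigma^{-1}+(1/3-\sigma)^{-1}$ for every $k$.

Next, (3.8) and (4.5) give $dN_3/dt\lesssim Mt^{\sigma-4/3}$. The integral of this from $t_0$ is $\lesssim Mt_0^{\sigma-1/3}\le\kappa M$. Altogether,
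$$
M(T)\le CM(t_0)+C\big(M(T)+t_0^{-\sigma}\big)M(T).
$$
Choose $t_0$ with $Ct_0^{-\sigma}\le1/4$, and then take $\varepsilon$ small. By continuity in $T$, we have $M(T)\lesssim\varepsilon$ throughout the interval of existence, so the solution is global. By (4.5), $d(t)\lesssim\varepsilon t^{\sigma-1/6}\asymp\varepsilon a^{4-3\alpha}$.

**Step 5: general data.** Let $\chi$ be smooth, equal to 1 for $|x|\le1$ and to 0 for $|x|\ge2$. Multiply $u,\pi,D,B$ by $\chi(x/L)$ and recompute $P=\nabla u$. The norm $\|\cdot\|_\alpha$ grows by at most a constant factor. The resulting solutions agree wherever the cut-offs cannot be felt, and as $L\to\infty$ they define the required global solution.

Finally let $\alpha<4/3$. Fix a point $(T,x_0)$ and put $L=2(T-t_i)+1\asymp a(T)^3$. Cut the data off with $\chi((x-x_0)/L)$, which leaves them unchanged in the past cone of that point. The new data satisfy $\|Y\|_{4/3}\lesssim\varepsilon L^{4/3-\alpha}$. If $|x_0|\le4L$ this is immediate. If $|x_0|>4L$, then $|x|\ge2L$ on their support, and the bound holds after translating $x_0$ to the origin.

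The case $\alpha=4/3$ now applies whenever $\varepsilon a(T)^{4-3\alpha}$ is small. It gives existence in the cone and the bound (4.1) at its tip. The solutions in different cones agree by uniqueness. This proves (A).

The proof used the data only through $\|Y\|_*$, and $\|Y\|_*\lesssim\|Y\|_{H^3}$. Thus for any fixed $\sigma\in(0,1/6]$, smooth data that are small in $H^3$ give global solutions with $d\lesssim a^{3\sigma-1/2}$. No spatial weight is needed for this.

### 4.2 Zero energy: proof of (B)

Consider the outgoing radial solution of small negative energy $E=-e$, with $e\le b$, which starts at the same position as $\bar X$. Its initial momentum differs from $\bar\Pi$ by a constant $\delta\Pi$ of size $\asymp e$. Take the data
$$
\pi=\chi(x/L)\,\delta\Pi,\qquad u=D=B=0,\qquad\text{so that}\quad \|Y\|_\alpha\asymp eL^\alpha .
$$
Let $\eta(t)=\int_{t_i}^tc\,dt'$ be the conformal time of the negative-energy solution. By uniqueness, the perturbed brane coincides with that solution in the region $|x|\le L-2\eta(t)$, whatever happens outside it.

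*The exponent.* While $e\rho^4$ is small, (2.4) gives
$$
\frac{|V|_{E=0}}{|V|_{E=-e}}=1+\frac{e\rho^4}{4b^2}+O(e^2\rho^8+e\rho^{-4}).
$$
Integrating against $dt\asymp\rho^2d\rho$, the slower brane arrives at a large radius $\rho$ with a delay $\asymp e\rho^7$. Its speed there is $\asymp\rho^{-2}$, so it lags by a distance $\asymp e\rho^5$.

Given a large $T$, choose $L=2(T-t_i)+1$ and $e=\varepsilon L^{-\alpha}$, with $\varepsilon a(T)^{4-3\alpha}$ small. The data have norm $\asymp\varepsilon$, and at $x=0$
$$
|u(T,0)|/\bar\rho(T)\asymp e\,a(T)^4\asymp\varepsilon\,a(T)^{4-3\alpha}.
$$

*Collapse.* By (2.4) the negative-energy brane turns round at $\rho_m=(2b^2/e)^{1/4}$ and then falls towards the horizon. Along its trajectory,
$$
\frac c{|V|}=\frac{(1-z)\sqrt{1+z}}{\sqrt{(2b^2w-e)(2-ew)}}\le\frac1{\sqrt{2b^2w-e}} .
$$
Its entire conformal lifetime outside the horizon is therefore
$$
\eta(\infty)\le2\int_0^{\rho_m}\frac{d\rho}{\sqrt{2b^2\rho^{-4}-e}}=C_1e^{-3/4}.
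$$
Take $L=3C_1e^{-3/4}$. The ball $|x|\le L/3$ then follows this trajectory all the way to the horizon, and the proper time $\int a\,d\eta$ is finite.

The norm of the data is $\varepsilon\asymp e^{1-3\alpha/4}$, which tends to zero with $e$ when $\alpha<4/3$. The turning point is at $a\asymp e^{-1/4}\asymp\varepsilon^{-1/(4-3\alpha)}$. This proves (B). The examples lie in the five-dimensional model, so the threshold $4/3$ is sharp there too.

### 4.3 Positive energy: proof of (C)

Without fall-off, incoming waves can focus, so we allow $W$ to grow linearly in time. Let
$$
\|G\|_{m,s}=\sup_{x_0}\|G\|_{H^m(|x-x_0|<s)} .
$$
For a fixed large $t_0$ and small $\varepsilon$, the local theory and finite-time energy estimates give $\|Y(t_0)\|_{5,1}\lesssim\varepsilon$. Assume that on $[t_0,T]$
$$
|u|\le\bar\rho/2,\qquad |W|+|\nabla W|\le t. \tag{4.7}
$$
Then (3.6) holds with $\Lambda\asymp\bar\rho\asymp t$, and both coefficients in (3.8) are $O(t^{-2})$.

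**Step 1: energy in cones.** To estimate $\delta G$, first vary $U$ at fixed $X$, using (3.3) with $\Lambda\asymp t$. Then vary $X$ at $U=\bar U$, using (3.3) with $\Lambda\asymp1$. This gives
$$
|\delta h_U|+|\delta Z|+|\delta Z_0|\lesssim t^{-2}|W|+t^{-5}|u| . \tag{4.8}
$$
The variable $\tilde v=u/t^2$ obeys $\partial_t\tilde v=-2\tilde v/t+t^{-2}(\pi+\delta h_\Pi)$. On a ball shrinking at speed 2, the quantity
$$
I=\int\big(|\tilde v|^2+W\cdot SW\big)+N_5^2
$$
therefore satisfies $dI/dt\lesssim t^{-2}I$, by (3.5), (3.8) and (4.8). A ball of radius $t$ at time $t$ comes from one of radius at most $3t$ at time $t_0$. Hence
$$
\|\tilde v(t)\|_{0,t}+\|W(t)\|_{5,t}\lesssim\varepsilon t^{3/2}. \tag{4.9}
$$

**Step 2: the free equation.** Write (3.1) as
$$
\partial_tY=(\pi,\,J^j\partial_jW)+\Sigma,\qquad \Sigma=\big(\delta h_\Pi,\ J^j\partial_j\delta h_U+\delta Z_0\big).
$$
By (3.7), (4.8) and (4.9),
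$$
\|\Sigma(t)\|_{4,t}\lesssim\varepsilon t^{-1/2}. \tag{4.10}
$$
The source satisfies the same constraints as $Y$. Its $P$-component is the gradient of its $u$-component, and its $D$- and $B$-components are curls.

For data $Y_0$ obeying these constraints, each component of the free solution $Y_{\rm free}(\tau)$ solves the flat wave equation. Kirchhoff's formula then bounds $|Y_{\rm free}|+|\nabla Y_{\rm free}|$ at a point by $C(1+\tau)$ times the mean of $\sum_{|I|\le2}|\partial^IY_0|$ over the sphere of radius $\tau$ about that point.

For $\tau\le1$ this is $\lesssim\|Y_0\|_{4,1}$, by the Sobolev inequality. For $\tau\ge1$, the Cauchy–Schwarz and trace inequalities bound it by the $H^3$ norm of $Y_0$ on a shell of unit thickness about the sphere. For any $s\ge1$ the shell is covered by $O((1+\tau/s)^2)$ balls of radius $s$. Thus
$$
\|Y_{\rm free}(\tau)\|_{C^1}\lesssim(1+\tau/s)\,\|Y_0\|_{4,s}. \tag{4.11}
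$$

**Step 3: closing the estimate.** Use (4.11) in Duhamel's formula, with $s=1$ for the data and with $s$ equal to the time of emission for the source. By (4.10),
$$
\|Y(t)\|_{C^1}\lesssim\varepsilon t+\int_{t_0}^t\frac ts\,\varepsilon s^{-1/2}ds\lesssim\varepsilon t .
$$
For small $\varepsilon$ this strictly improves (4.7), while (4.9) bounds the continuation norm. So the solution is global and $d\lesssim\varepsilon$, which proves (C).

Decay of $d$ cannot hold in this class, since a uniform change of $E$ changes the asymptotic speed $\sqrt{2E}$.

## 5 Induced metric and Bardeen potentials

An observer on the brane sees $\gamma_{ab}=\rho^2\hat g_{ab}+\rho^{-2}\partial_aX\cdot\partial_bX$. In the coordinates $(t,\vec x)$,
$$
a^{-2}|\gamma_{ab}-\bar\gamma_{ab}|\lesssim d+\bar\rho^{-4}\big(|\partial X|+|\partial\bar X|\big)|\partial u| .
$$
For $E=0$ and $\alpha\ge4/3$, equations (3.5) and (4.5) give $|\partial u|\lesssim\varepsilon$. For $\alpha<4/3$, step 5 of section 4.1 gives $|\partial u|\lesssim\varepsilon a^{4-3\alpha}$. For $E>0$ we have $|\partial u|\lesssim\varepsilon t$. Under the hypotheses of (A) and (C), the exact induced metric therefore obeys
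$$
a^{-2}|\gamma_{ab}-\bar\gamma_{ab}|\lesssim
\begin{cases}\varepsilon\,a^{4-3\alpha},&E=0,\\ \varepsilon,&E>0.\end{cases} \tag{5.1}
$$

For radial perturbations of a radial trajectory, the normal displacement is $\phi=(\sqrt f/n)\,\delta\rho/\bar\rho$ to first order. The Lorentz factor $\sqrt f/n$ is bounded on an escaping brane. The first-order Bardeen potentials computed in [3] are
$$
\Phi=-\Big(1+\frac{E-2b}{a^4}\Big)\phi,\qquad \Psi=3\Phi+4\phi .
$$
Evaluated on our solutions, they satisfy the bound (5.1) as well. For $E=0$ and $\alpha>4/3$ they tend to zero uniformly in space, although each superhorizon mode grows.

These statements concern the metric and the potentials. We make no claim about the ratio of perturbed to background curvature, also considered in [3].

## 6 Conclusions

We have determined the nonlinear stability of every escaping homogeneous BPS probe D3-brane with $F_{ab}=0$ in AdS$_5$-Schwarzschild$\times$S$^5$, allowing perturbations of all its bosonic fields.

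For $E>0$ the brane is stable under all uniformly small perturbations, including periodic ones. For $E=0$ the sharp law is $d\lesssim\varepsilon a^{4-3\alpha}$, of which the growth rate $a^4$ of [3] is the case $\alpha=0$. The brane is asymptotically stable for $\alpha>4/3$ and stable at $\alpha=4/3$. For $\alpha<4/3$ it is unstable, because a small perturbation can make the energy negative on a region larger than the distance light travels before that region recollapses.

For data falling off faster than $|x|^{-3/2}$ our decay rate need not be optimal, since we have not used dispersion in the zero-energy case. Contracting and non-BPS branes are not covered, and the effect of the brane's own gravity remains open.

## References

1. A. Kehagias and E. Kiritsis, *Mirage cosmology*, JHEP 11 (1999) 022.
2. D. A. Steer and M. F. Parry, *Brane cosmology, varying speed of light and inflation in models with one or more extra dimensions*, hep-th/0201121.
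3. T. Boehm and D. A. Steer, *Perturbations on a moving D3-brane and mirage cosmology*, hep-th/0206147.
4. J. Garriga and A. Vilenkin, Phys. Rev. D 44 (1991) 1007.
5. J. Guven, Phys. Rev. D 48 (1993) 4604.
6. R. Brandenberger, H. Firouzjahi and O. Saremi, *Cosmological perturbations on a bouncing brane*, arXiv:0707.4181.
7. S. Brendle, Comm. Pure Appl. Math. 55 (2002) 1249.
8. H. Lindblad, Proc. Amer. Math. Soc. 132 (2004) 1095.
9. P. Allen, L. Andersson and J. Isenberg, J. Hyperbolic Differ. Equ. 3 (2006) 691.
10. P. G. LeFloch and C. Wei, *Boundedness of the total energy of relativistic membranes evolving in a curved spacetime*, arXiv:1610.02519.
11. J. Speck, *The nonlinear stability of the trivial solution to the Maxwell–Born–Infeld system*, arXiv:1008.5018.
12. W. W.-Y. Wong, *Stability and instability of expanding solutions to the Lorentzian constant-positive-mean-curvature flow*, arXiv:1404.0223.
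13. F. Asakura, Comm. Partial Differential Equations 11 (1986) 1459; P. Karageorgis, *Small-data scattering for nonlinear waves with potential and initial data of critical decay*, math/0503208.
14. Y. Brenier, Arch. Ration. Mech. Anal. 172 (2004) 65.
15. T. Kato, *The Cauchy problem for quasi-linear symmetric hyperbolic systems*, Arch. Ration. Mech. Anal. 58 (1975) 181.
16. A. Majda, *Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables*, Springer (1984), chapter 2.
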